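\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\R}{\mathbf R}
\newcommand{\ii}{\sqrt{-1}\,}

\title{Classification of Chern-Einstein adjoint orbits\\ of classical Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every rank, the adjoint orbits with compact stabilizer of non-compact classical simple Lie groups whose Chern-Ricci form is a multiple of the symplectic form. This completes the classification begun by Della Vedova and Gatti and by Alekseevsky and Podest\`a. We also prove, for all semisimple groups, that a compact quotient of an orbit is of K\"ahler type only if its canonical almost complex structure is integrable.
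\end{abstract}

\section{Introduction}

This paper concerns an Einstein-type equation on adjoint orbits. Let $G$ be a connected non-compact semisimple Lie group with finite center and Lie algebra $\g$, and let $v\in\g$ have compact stabilizer $V$. The orbit $G/V$ carries the Kirillov-Kostant-Souriau form $\omega$ and a unique invariant compatible almost complex structure $J$ \cite{AP,DV,DVG}. It is called \emph{special}, or \emph{Chern-Einstein}, if the Chern-Ricci form of $J$ satisfies $\rho=\lambda\omega$ for a constant $\lambda$. Which orbits are special? Which signs of $\lambda$ occur for a given group? When is a compact quotient of $(G/V,\omega)$ of K\"ahler type?

Della Vedova and Gatti listed the special orbits of the exceptional groups and of the groups of rank at most four. For classical groups of arbitrary rank, their main theorem \cite[Theorem 1.1]{DVG} gives five infinite families of examples, and they left the classification open. We solve this problem.

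The classical simple Lie algebras having elements with compact stabilizer are the following, where $p\ge q\ge1$. To each we attach a constant $c$.
\begin{equation}\label{eq:list}
\begin{array}{c|ccccc}
\g & \su(p,q) & \so(p,q) & \spp(p,q) & \spp(\ell,\R) & \so^*(2\ell)\\
 & & pq\text{ even},\ p+q\ge5 & & \ell\ge3 & \ell\ge5\\ \hline
c & 0 & -1 & 1 & -1 & 1
\end{array}
\end{equation}
The defining representation $\mathbf C^N$ of $\g$ has an invariant Hermitian form. Let $x_1<\dots<x_k$ be the eigenvalues of $-\ii v$ on $\mathbf C^N$ if $\g=\su(p,q)$, and its positive eigenvalues in the other cases. Let $n_i$ be the multiplicity of $x_i$. The form is definite on the corresponding eigenspace, of sign $s_i=\pm1$, and we call $(x_i,n_i,s_i)$ a \emph{block}. Outside the family $\su(p,q)$ we put $m=\dim\ker v$. For $\so(p,q)$ and $\spp(p,q)$ with $m>0$, the form is also definite on $\ker v$, of sign $s_0$. These \emph{spectral data} determine $\g$ within its family, and they determine the orbit up to automorphisms (Section \ref{sec:data}). We say that the signs \emph{alternate} if $s_{i+1}=-s_i$ whenever both are defined.

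A \emph{chain} is a sequence of pairs of integers $(y_1,n_1),\dots,(y_k,n_k)$, with $k\ge1$, $y_1\ge0$ and $n_1\ge1$, in which each pair comes from the preceding one by one of the moves
\[
P_g:(y,n)\mapsto(y+n+g,\ g),\qquad R_g:(y,n)\mapsto(y+g,\ 2y+n+g).
\]
The move and the integer $g\ge1$ are chosen freely at each step. We attach signs $s_i$ to the pairs by requiring that $s_k=1$, that $P_g$ preserve the sign and that $R_g$ reverse it. The \emph{foot} of the chain is $f=s_1(y_1-n_1)$ and its \emph{height} is $y_k+n_k$.

\begin{thm}\label{thm:main}
Let $\g$ be as in \eqref{eq:list}. The orbit $(G/V,\omega,J)$ satisfies $\rho=\lambda\omega$ if and only if, after multiplying $v$ by a positive number and possibly reversing all signs, its spectral data are as follows.
\begin{enumerate}
\item[(1)] Case $\lambda<0$. The signs alternate and
\[
x_i=a_i-c,\qquad n_i=t+a_i+2(a_{i+1}+\dots+a_k),
\]
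where $a_1<\dots<a_k$ and $t>-a_k$ are integers subject only to the conditions below, in which $A=a_1+\dots+a_k$.
\[
\begin{array}{lll}
\g & \text{conditions} & m\\ \hline
\su(p,q) & k\ge2,\quad t+2A>a_1,\quad t+2A=(-1)^{k-1}t & \\
\so(p,q) & a_1\ge0 & t+2A\\
\spp(p,q) & a_1\ge2,\quad t\text{ even} & t+2A\\
\spp(\ell,\R) & a_1\ge0,\quad t=0 & 0\\
\so^*(2\ell) & a_1\ge2,\quad t=0 & 0
\end{array}
\]
\item[(2)] Case $\lambda=0$. The signs alternate, the eigenvalues are arbitrary, and the algebra and the multiplicities are given by the table below.
\[
\begin{array}{lll}
\g & n_i & \\ \hline
\su\big(\tfrac{k+1}2n,\ \tfrac{k-1}2n\big) & n & k\ge3\text{ odd},\ n\ge1\\[2pt]
\so\big((k+1)(m+k),\ k(m+k-1)\big) & m+2i-1 & k\ge1,\ m+k\ge2\\[2pt]
\spp\big(\tfrac12(k+1)(m-k),\ \tfrac12k(m-k+1)\big) & m-2i+1 & m\ge2k\ge2,\ m\text{ even}\\[2pt]
\so^*(2k^2) & 2(k-i)+1 & k\ge3,\ m=0
\end{array}
\]
\item[(3)] Case $\lambda>0$. There are no such orbits for $\spp(\ell,\R)$ and $\so^*(2\ell)$.

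For $\so(p,q)$ take any chain with $y_1\ge2$, and for $\spp(p,q)$ any chain with even foot. The blocks are $(y_i+c,n_i,s_i)$, and $s_0m=f$.

For $\su(p,q)$ take any two chains of the same height with $y_1,\tilde y_1\ge1$ and feet $f=\pm\tilde f$. The blocks are the $(y_i,n_i,s_i)$ and the $(-\tilde y_j,\tilde n_j,\tilde s_j)$, together with $(0,|f|,\sgn f)$ if $f=\tilde f\neq0$.
\end{enumerate}
For a fixed $\g$, two entries give the same orbit up to automorphisms and scaling only through the evident identifications: reversing all signs, rescaling the eigenvalues in case (2), and replacing $v$ by $-v$ for $\su(p,q)$.
\end{thm}

Parameters leading to an algebra outside \eqref{eq:list}, such as a compact one, are understood to be discarded.

Theorem \ref{thm:main} also tells which groups have special orbits with a given sign of $\lambda$. For $\lambda=0$ the answer is the table above. For the other signs, put $(D,Q)=(p-q,q)$ for $\su(p,q)$ and $\so(p,q)$, put $(D,Q)=(2p-2q,2q)$ for $\spp(p,q)$, and let
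\[
F(D)=\sum_{l\ge1}\max\{0,\ D-2l(l-c)\}=\tfrac{\sqrt2}3D^{3/2}+O(D).
\]

\begin{thm}\label{thm:forms}
Let $\g$ be as in \eqref{eq:list}.
\begin{enumerate}
\item[(1)] There is a special orbit with $\lambda<0$ if and only if $\g$ is not isomorphic to an algebra $\so(p,q)$ with $q$ odd and $p>2q$.
\item[(2)] If $\su(p,q)$, $\so(p,q)$ or $\spp(p,q)$ has a special orbit with $\lambda>0$, then $Q\le F(D)$. Such an orbit exists if $Q=F(D)$, and also if $20\le Q\le F(D)-25D^{3/4}$.
\end{enumerate}
\end{thm}

For the remaining values of $Q$, existence is decided by the finitely many chains of height $D$, but we give no closed formula.

Our last result concerns all semisimple groups and all orbits with compact stabilizer. It answers \cite[Question 7.1]{DVG} in the way expected there.

\begin{thm}\label{thm:kahler}
Let $\Gamma\subset G$ be a torsion-free uniform lattice, and let $\omega_\Gamma$ be the form induced by $\omega$ on $M=\Gamma\backslash G/V$. The following are equivalent:
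(a) $J$ is integrable;
(b) $\omega_\Gamma$ admits a compatible complex structure;
(c) $[\omega_\Gamma]$ is a K\"ahler class for some complex structure on $M$.
\end{thm}

Let us compare these results with earlier work. The families of \cite[Theorem 1.1]{DVG} have $k=2$ for $\su(p,q)$ and $k=1$ otherwise. The orthogonal ones go back to \cite{DV}, and include the twistor spaces of hyperbolic spaces studied by Fine and Panov \cite{FP}. Alekseevsky and Podest\`a \cite{AP} classified the special orbits of classical groups when $V$ is a torus or has one-dimensional center. Lemma \ref{lem:coeff} below extends their coordinate computation to arbitrary stabilizers. Later Gatti \cite{Ga} obtained formulas, separately for each classical type, which test whether a given Vogan diagram is special, and she asked for a unified form of them. Proposition \ref{prop:system} is such a unified test, and Theorem \ref{thm:main} gives all of its solutions.

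As for Theorem \ref{thm:kahler}, K\"ahler structures were known not to exist when the symmetric space of $G$ is not Hermitian \cite{CT89}, and when $\rho=\lambda\omega$ with $\lambda>0$ \cite[Lemma 7.3]{DVG}. Carlson and Toledo \cite{CT14} solved the analogous problem in which a homogeneous complex structure is fixed instead of the symplectic form. We use their harmonic map method, which originates with Siu \cite{Siu} and Sampson \cite{Sa}, and add to it a volume computation along a ray of invariant two-forms.

The paper is organized as follows. Section \ref{sec:data} relates spectral data to roots. In Section \ref{sec:condition} we turn $\rho=\lambda\omega$ into a relation between consecutive blocks. We solve it for $\lambda\le0$ in Section \ref{sec:nonpositive} and for $\lambda>0$ in Section \ref{sec:positive}, where Theorem \ref{thm:main} is proved. Sections \ref{sec:forms} and \ref{sec:quotients} contain the proofs of Theorems \ref{thm:forms} and \ref{thm:kahler}. Appendix \ref{sec:low} locates the low rank examples of \cite{DVG} in our list.

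\section{Adjoint orbits and spectral data}\label{sec:data}

In this section we fix the notation, following \cite[Sections 2--4]{DVG}. For the structure theory we refer to \cite[Chapter VI]{Kn}.

Let $B$ be the Killing form and $\mathfrak v$ the Lie algebra of $V$. Choose a Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$ and a Cartan subalgebra $\h_0$ with $v\in\h_0\subset\mathfrak v\subset\mathfrak k$. A subscript $c$ on a vector space denotes complexification. Let $\h_\R=\ii\h_0$, let $\Delta\subset\h_\R^*$ be the root system, and let $h_\psi\in\h_\R$ be the $B$-dual of $\psi\in\h_\R^*$. Write $v=\ii h_\varphi$. Put $\chi_\alpha=1$ if the root space $\g^\alpha$ lies in $\mathfrak k_c$ (a compact root), and $\chi_\alpha=-1$ if it lies in $\mathfrak p_c$. Compactness of $V$ means that every root orthogonal to $\varphi$ is compact.

At the base point $\omega$ is the form $B(v,[\cdot,\cdot])$, and $J$ acts on $\g^\alpha$, for $(\varphi,\alpha)\ne0$, as multiplication by $-\ii\chi_\alpha\sgn(\varphi,\alpha)$. By \cite[Section 4]{DVG},
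\begin{equation}\label{eq:special}
\rho=\lambda\omega\iff\varphi'=\lambda\varphi,\qquad\text{where}\quad\varphi'=2\sum_{(\varphi,\alpha)>0}\chi_\alpha\,\alpha .
\end{equation}

From now until the end of Section \ref{sec:forms}, $\g$ is as in \eqref{eq:list}. We use the standard coordinates $e_a$ for $\Delta$ and write $\varphi=\sum z_ae_a$. For $\su(p,q)$ we identify $\h_\R^*$ with the hyperplane $\sum z_a=0$. In the other cases we arrange that all $z_a\ge0$, replacing $e_a$ by $-e_a$ where needed.

Let $\sigma_a$ be the sign of the Hermitian form on the weight space of $e_a$ in $\mathbf C^N$. The sign on the weight space of $-e_a$ is $\sigma_a$ for $\so(p,q)$ and $\spp(p,q)$, and $-\sigma_a$ for $\spp(\ell,\R)$ and $\so^*(2\ell)$. For $\so(p,q)$ with $N$ odd, let $\sigma_0$ be the sign on the zero weight space. A root is compact exactly when it joins weights of equal sign. Hence $\chi_\alpha=\chi_{-\alpha}$ is given by the following table, where a blank means that $\alpha$ is not a root.
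\begin{equation}\label{eq:chi}
\begin{array}{l|cccc}
 & e_a-e_b & e_a+e_b & e_a\ (N\text{ odd}) & 2e_a\\ \hline
\su(p,q) & \sigma_a\sigma_b & & & \\
\so(p,q) & \sigma_a\sigma_b & \sigma_a\sigma_b & \sigma_0\sigma_a & \\
\spp(p,q) & \sigma_a\sigma_b & \sigma_a\sigma_b & & 1\\
\spp(\ell,\R) & \sigma_a\sigma_b & -\sigma_a\sigma_b & & -1\\
\so^*(2\ell) & \sigma_a\sigma_b & -\sigma_a\sigma_b & &
\end{array}
\end{equation}

The eigenvalues $x_i$ are the distinct values of the $z_a$ (the positive ones, outside $\su(p,q)$), up to a common positive factor which we suppress. By \eqref{eq:chi}, $V$ is compact if and only if equal coordinates have equal signs and, in addition:
\begin{itemize}
\item for $\so(p,q)$ with $N$ odd, the zero coordinates have sign $\sigma_0$;
\item for $\spp(\ell,\R)$ no coordinate is zero, so that $m=0$;
\item for $\so^*(2\ell)$ at most one coordinate is zero, so that $m\in\{0,2\}$.
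\end{itemize}
Thus the spectral data are well defined. Their only further constraints are $\sum n_ix_i=0$ for $\su(p,q)$, and $m$ even for $\spp(p,q)$. We read $s_0m$ as $0$ when $m=0$. The algebra is recovered from
\begin{equation}\label{eq:ND}
\begin{array}{lll}
\su(p,q): & D+2Q=N=\sum n_i, & D=|\sum s_in_i|,\\[2pt]
\so(p,q),\ \spp(p,q): & D+2Q=N=m+2\sum n_i, & D=|s_0m+2\sum s_in_i|,\\[2pt]
\spp(\ell,\R),\ \so^*(2\ell): & 2\ell=N=m+2\sum n_i. &
\end{array}
\end{equation}
The stabilizer $\mathfrak v$ is $\mathfrak s(\bigoplus\uu(n_i))$ for $\su(p,q)$, it is $\spp(m/2)\oplus\bigoplus\uu(n_i)$ for $\spp(p,q)$, and it is $\so(m)\oplus\bigoplus\uu(n_i)$ otherwise.

\begin{lem}\label{lem:equiv}
Two elements with compact stabilizer are related by an automorphism of $\g$ if their data agree up to reversing all signs and, for $\su(p,q)$, up to negating all eigenvalues. The converse holds if $\g\ne\so(4,4)$.
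\end{lem}
\begin{proof}
We may assume that both elements lie in $\h_0$. Since maximal tori of the stabilizer are conjugate, an automorphism relating them can be chosen to preserve $\h_0$. It then induces an automorphism of $\Delta$ preserving $\chi$. Conversely, any automorphism of $\Delta$ lifts to the compact form $\mathfrak k\oplus\ii\mathfrak p$. If it preserves $\chi$, the lift commutes with the Cartan involution and so acts on $\g$.

For $\su(p,q)$ the automorphisms of $\Delta$ are the permutations of the $e_a$ and their negatives. In the other cases they are the signed permutations, except in type $D_4$. For $\so(6,2)$, an automorphism preserving $\chi$ preserves the compact subsystem $D_3$ and the line orthogonal to it, so it is again a signed permutation. The statement now follows from \eqref{eq:chi}, since $\chi$ determines the signs up to a common factor.
\end{proof}

\section{The equation $\rho=\lambda\omega$ on blocks}\label{sec:condition}

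Each coordinate of $\varphi'$ depends on many blocks. The purpose of this section is to show that \eqref{eq:special} nevertheless reduces to relations between neighboring blocks and one boundary condition. Define integers $T_0,\dots,T_k$ by the increments $T_i-T_{i-1}=2s_in_i$ and the normalization
\begin{equation}\label{eq:Tnorm}
\begin{array}{ll}
T_0+T_k=0 & \text{for }\su(p,q),\\
T_0=s_0m & \text{for }\so(p,q),\ \spp(p,q),\\
T_k=0 & \text{for }\spp(\ell,\R),\ \so^*(2\ell).
\end{array}
\end{equation}

\begin{lem}\label{lem:coeff}
If $z_a=x_i$, the coefficient of $e_a$ in $\varphi'/2$ is
\[
d_i=c+n_i+s_iT_{i-1}=c-n_i+s_iT_i .
\]
If $z_a=0$, this coefficient is $0$ for $\so(p,q)$ and $\spp(p,q)$, and $\sigma_aT_0$ for $\so^*(2\ell)$.
\end{lem}
\begin{proof}
For $\su(p,q)$, table \eqref{eq:chi} gives directly
\[
d_i=s_i\Big(\sum_{j<i}s_jn_j-\sum_{j>i}s_jn_j\Big)=n_i+s_iT_{i-1}.
\]

In the other cases, let $z_a=x_i>0$ and $b\neq a$. Two of the roots $\pm e_a\pm e_b$ are positive on $\varphi$ if $z_b\ne z_a$, and only $e_a+e_b$ is if $z_b=z_a$. Their total contribution to the coefficient of $e_a$ is
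\[
\begin{array}{l|ccc}
 & z_b<z_a & z_b=z_a & z_b>z_a\\ \hline
\so(p,q),\ \spp(p,q) & 2\sigma_a\sigma_b & 1 & 0\\
\spp(\ell,\R),\ \so^*(2\ell) & 0 & -1 & -2\sigma_a\sigma_b
\end{array}
\]
We sum over $b$ and add the contribution of $e_a$ or $2e_a$ when it is a root. The two rows give respectively
\[
d_i=c+n_i+s_i\Big(s_0m+2\sum_{1\le j<i}s_jn_j\Big),\qquad d_i=c-n_i-2s_i\sum_{j>i}s_jn_j,
\]
as claimed. If $z_a=0$, only the last column contributes.
\end{proof}

\begin{prop}\label{prop:system}
Let $\mu\in\R$ and $y_i=\mu x_i-c$. Then $\rho=2\mu\omega$ if and only if
\begin{equation}\label{eq:match}
s_i(y_i+n_i)=s_{i+1}(y_{i+1}-n_{i+1})\qquad(1\le i<k)
\end{equation}
and the following boundary condition holds:
\begin{equation}\label{eq:bdry}
\begin{array}{ll}
s_1(n_1-y_1)=s_k(y_k+n_k) & \text{for }\su(p,q),\\
s_1(y_1-n_1)=s_0m & \text{for }\so(p,q),\ \spp(p,q),\\
y_k+n_k=0\ \text{ and }\ m=0 & \text{for }\spp(\ell,\R),\ \so^*(2\ell).
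\end{array}
\end{equation}
In this case the $y_i$ are integers, and $D=|y_k+n_k|$ in the first three families.
\end{prop}
\begin{proof}
By Lemma \ref{lem:coeff}, the equations $d_i=\mu x_i$ are equivalent to
\begin{equation}\label{eq:Ty}
T_{i-1}=s_i(y_i-n_i),\qquad T_i=s_i(y_i+n_i)\qquad(1\le i\le k).
\end{equation}
These imply \eqref{eq:match} and, by \eqref{eq:Tnorm}, the equation for the $y_i$ in \eqref{eq:bdry}. Conversely, under \eqref{eq:match} the right hand sides of \eqref{eq:Ty} define a single sequence with increments $2s_in_i$. By \eqref{eq:bdry} it satisfies \eqref{eq:Tnorm}, so it equals $(T_i)$.

The zero coordinates impose one more equation, $T_0=0$, only for $\so^*(2\ell)$ with $m=2$. This case has no solutions. Indeed, $y_k+n_k=0$ gives $\mu x_k=1-n_k\le0$. Hence $y_1<0$, and $s_1T_0=y_1-n_1\ne0$.

The last assertions follow from \eqref{eq:Ty} and \eqref{eq:ND}.
\end{proof}

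\begin{rem}\label{rem:trace}
For $\su(p,q)$, the equivalence of \eqref{eq:match} and \eqref{eq:bdry} with $d_i=\mu x_i$ does not use the constraint $\sum n_ix_i=0$. Since $\sum n_id_i=0$ by antisymmetry, this constraint holds automatically for any solution with $\mu\ne0$.
\end{rem}

Explicitly, \eqref{eq:match} reads
\begin{align}
y_{i+1}-y_i&=n_i+n_{i+1}&&\text{if }s_{i+1}=s_i,\label{eq:same}\\
n_{i+1}-n_i&=y_i+y_{i+1}&&\text{if }s_{i+1}=-s_i.\label{eq:opp}
\end{align}
Multiplying $\varphi$ by a positive number does not change $\varphi'$. We may therefore assume $\mu\in\{-1,0,1\}$, and this fixes the scale when $\mu\ne0$.

\section{Special orbits with $\lambda\le0$}\label{sec:nonpositive}

Let $\mu\in\{-1,0\}$, and put $a_i=-y_i=c-\mu x_i$, $A=\sum a_i$ and $t=n_k-a_k$. The $y_i$ do not increase, so \eqref{eq:same} never holds. Thus \eqref{eq:match} says that $s_1,\dots,s_k$ alternate and that $n_i-n_{i+1}=a_i+a_{i+1}$, that is,
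\begin{equation}\label{eq:n}
n_i=t+a_i+2(a_{i+1}+\dots+a_k).
\end{equation}
In particular $n_1-y_1=t+2A$. Outside $\su(p,q)$ this number is non-negative, because $a_1\ge c\ge-1$. Hence \eqref{eq:bdry} becomes
\begin{equation}\label{eq:bdryneg}
\begin{array}{ll}
t+2A=(-1)^{k-1}t & \text{for }\su(p,q),\\
m=t+2A,\ \text{ and }s_0=-s_1\text{ if }m>0 & \text{for }\so(p,q),\ \spp(p,q),\\
t=m=0 & \text{for }\spp(\ell,\R),\ \so^*(2\ell).
\end{array}
\end{equation}

\begin{prop}\label{prop:nonpositive}
The orbits with $\rho=-2\omega$ are those of Theorem \ref{thm:main}(1), and the orbits with $\rho=0$ are those of Theorem \ref{thm:main}(2).
\end{prop}
\begin{proof}
It remains to decide when \eqref{eq:n} and \eqref{eq:bdryneg} define spectral data.

Let $\mu=-1$. Then the $a_i=x_i+c$ are strictly increasing integers, and $n_k\ge1$ means $t>-a_k$. Outside $\su(p,q)$, the condition $x_1>0$ means $a_1\ge c+1$. All $a_i$ are then non-negative, so $n_1\ge\dots\ge n_k\ge1$. For $\spp(p,q)$, $m$ is even exactly when $t$ is. For $\su(p,q)$ the differences $n_{i+1}-n_i$ decrease, so all $n_i$ are positive as soon as $n_k$ and $n_1=t+2A-a_1$ are. The trace vanishes by Remark \ref{rem:trace}, and non-compactness means $k\ge2$.

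Let $\mu=0$. Then $a_i=c$, so the $x_i$ do not enter the equations, and $n_i=t+c(2k-2i+1)$. For $\su(p,q)$ we get $n_i=t\ge1$, and \eqref{eq:bdryneg} says that $k$ is odd. For $\spp(\ell,\R)$ and $\so^*(2\ell)$ we get $n_i=c(2k-2i+1)$. This is positive only for $c=1$, and then $\ell=k^2$. For $\so(p,q)$ and $\spp(p,q)$ we get $t=m-2kc$ and $n_i=m-c(2i-1)$. Positivity is automatic if $c=-1$, and means $m\ge2k$ if $c=1$. Finally $D=m-2kc$ and $N=m+2km-2ck^2$, which give the values of $p$ and $q$ in the table.
\end{proof}

\section{Special orbits with $\lambda>0$}\label{sec:positive}

Now let $\mu=1$, so that the $y_i=x_i-c$ are strictly increasing integers. Relation \eqref{eq:same} says that $(y_{i+1},n_{i+1})=P_g(y_i,n_i)$ with $g=n_{i+1}$. Relation \eqref{eq:opp} says that $(y_{i+1},n_{i+1})=R_g(y_i,n_i)$ with $g=y_{i+1}-y_i$. Conversely, applied to a pair with $y\ge0$ and $n\ge1$, every move increases $y$ and keeps $n$ positive. Therefore chains are exactly the integer solutions of \eqref{eq:match} with $0\le y_1<\dots<y_k$, all $n_i\ge1$, and $s_k=1$.

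\begin{prop}\label{prop:positive}
The orbits with $\rho=2\omega$ are those of Theorem \ref{thm:main}(3).
\end{prop}
\begin{proof}
Reversing all signs if necessary, assume $s_k=1$. Outside $\su(p,q)$, the condition $x_1>0$ means $y_1\ge1-c\ge0$. Then $y_k+n_k>0$, which rules out $\spp(\ell,\R)$ and $\so^*(2\ell)$. For $\so(p,q)$ and $\spp(p,q)$, relation \eqref{eq:match} says that the pairs $(y_i,n_i)$ form a chain, and \eqref{eq:bdry} says that its foot is $s_0m$.

For $\su(p,q)$ we have $y_i=x_i$ and $x_1<0<x_k$. Relation \eqref{eq:match} is unchanged if we reverse the order of the blocks and negate the $y_i$. Both $n_1-y_1$ and $y_k+n_k$ are positive, so \eqref{eq:bdry} says that they are equal and that $s_1=1$. Hence \eqref{eq:bdry}, together with the relations among positive blocks and among negative blocks, says precisely this: the positive blocks form a chain, and the negative ones, read away from zero and with the eigenvalues negated, form a chain of the same height.

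Let $f$ and $\tilde f$ be their feet. The number $s(y+n)$ equals $-\tilde f$ on the last negative block, and $s(y-n)$ equals $f$ on the first positive one. If there is no zero block, the one remaining relation is $f=-\tilde f$. If there is a block $(0,n,s)$, the two remaining relations are $\tilde f=sn=f$. The trace vanishes by Remark \ref{rem:trace}.
\end{proof}

We can now collect the three cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The list is given by Propositions \ref{prop:nonpositive} and \ref{prop:positive}. In cases (1) and (3) the scale is fixed by $\lambda=\mp2$, so the last statement follows from Lemma \ref{lem:equiv} unless $\g=\so(4,4)$. For this algebra $D=0$, which excludes cases (2) and (3) and forces $t=0$ in case (1). Then $8=N=4\sum_i i\,a_i$, so $(a_i)$ is $(2)$ or $(0,1)$. The two stabilizers have dimensions $10$ and $6$, so the two orbits are distinct.
\end{proof}

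\begin{rem}
The number of special orbits can grow exponentially with the rank. For $\so(2\ell,1)$ one always has $m=1$ and $s_1=\dots=s_k=-s_0$. So the relevant chains use only the moves $P_g$ and have $n_1=y_1+1\ge3$. They correspond to the ordered decompositions $\ell=n_1+\dots+n_k$ with $n_1\ge3$. Thus, for $\ell\ge3$, there are exactly $2^{\ell-3}$ special orbits with $\lambda>0$, up to automorphisms and scaling.
\end{rem}

\section{Real forms with special orbits}\label{sec:forms}

In this section we determine which algebras the parameters of Theorem \ref{thm:main} can produce. All chains are assumed to satisfy $y_1\ge1-c$, as in Theorem \ref{thm:main}(3).

Given a chain of height $D$, put $r_0=|f|$ and $r_i=y_i+n_i$. By \eqref{eq:match} we have $r_{i-1}=|y_i-n_i|$, hence
\begin{equation}\label{eq:r}
r_i-r_{i-1}=2\min(y_i,n_i).
\end{equation}
Call $i$ \emph{wide} if $n_i>y_i$, and define the \emph{weight} of the chain as $w=\sum_{i\text{ wide}}r_{i-1}$. The number $2n_i$ equals $r_i+r_{i-1}$ if $i$ is wide, and $r_i-r_{i-1}$ otherwise. Thus $r_0+2\sum n_i=D+2w$. Comparing with \eqref{eq:ND}, the orbits of Theorem \ref{thm:main}(3) satisfy
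\begin{equation}\label{eq:Qw}
Q=w\quad\text{for }\so(p,q),\ \spp(p,q),\qquad Q\le\tfrac12(w+\tilde w)\quad\text{for }\su(p,q),
\end{equation}
with equality in the last formula when $f=\tilde f$. Set
\[
S_h=\sum_{l=1}^h\big(D-2l(l-c)\big),\qquad L_h=\tfrac13h(h+1)(h+2).
\]

\begin{lem}\label{lem:weight}
Every chain of height $D$ has weight at most $F(D)$. Moreover, for any integers $1-c\le y_1<\dots<y_h$ with $2\sum y_l<D$, there is a chain of height $D$, foot $(-1)^h(D-2\sum y_l)$ and weight $hD-2\sum l\,y_l$.
\end{lem}
\begin{proof}
Let $i_1<\dots<i_h$ be the wide indices of a chain. Then $y_{i_l}\ge l-c$, and \eqref{eq:r} gives $r_{i_j-1}\le D-2\sum_{l\ge j}y_{i_l}$. Summing over $j$ yields $w\le S_h\le F(D)$.

For the second statement take $n_i=D-y_i-2\sum_{l>i}y_l$. Then \eqref{eq:opp} holds and $n_i-y_i=D-2\sum_{l\ge i}y_l>0$. So we obtain a chain with alternating signs in which every index is wide, and it has the stated invariants.
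\end{proof}

\begin{lem}\label{lem:interval}
Let $\g$ be $\su(p,q)$, $\so(p,q)$ or $\spp(p,q)$. Suppose that $L_h\le Q\le S_h-8h^{3/2}$ for some $h\ge2$ with $h\equiv Q\pmod 2$. Then $\g$ has a special orbit with $\lambda>0$.
\end{lem}
\begin{proof}
Let $u=\lceil(S_h-Q)/(2h)\rceil\ge4\sqrt h$. Write $S_h-Q=2uh-z-\tilde z$ with integers $0\le z,\tilde z\le h$, taking $z=\tilde z$ if $S_h-Q$ is even. For $\so(p,q)$ and $\spp(p,q)$ it is always even, because $S_h\equiv hD\pmod2$ and $Q$ is even whenever $D$ is.

By Gauss's theorem that every non-negative integer is a sum of three triangular numbers, $z=\sum_{\nu=1}^3\binom{j_\nu}2$ with $j_\nu\ge1$. Here $j_\nu\le h$, since $\binom{h+1}2>h$. From $\sum(2j_\nu-1)^2=8z+3$ and the Cauchy-Schwarz inequality we get
\[
j_1+j_2+j_3\le\tfrac12\big(3+\sqrt{24h+9}\big)\le4\sqrt h\le u.
\]
Start from the sequence $y_l=l-c$, $1\le l\le h$. Raising its last $j$ terms by one keeps it strictly increasing, adds $j$ to $\sum y_l$, and adds $jh-\binom j2$ to $\sum l\,y_l$. Do this for $j=j_1,j_2,j_3$, and then $u-\sum j_\nu$ times for $j=1$. The result satisfies
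\[
2\sum y_l=h(h+1-2c)+2u,\qquad hD-2\sum l\,y_l=S_h-2uh+2z.
\]
Since $2uh<S_h-Q+2h$, we have
\[
h\Big(2\sum y_l-D\Big)<\tfrac13(h^3+5h)-ch(h-1)-Q\le L_h-Q\le0,
\]
so Lemma \ref{lem:weight} applies. Repeating the construction with $\tilde z$, we obtain two chains of height $D$ with the same foot and with average weight $Q$. If $z=\tilde z$ each has weight $Q$, and if $D$ is even so is the foot. We conclude by Theorem \ref{thm:main}(3) and \eqref{eq:Qw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
(1) For existence the examples of \cite{DVG} suffice. For $\su(p,q)$ take $(a_1,a_2)=(-q,p)$. In the other cases take $k=1$. For $\spp(\ell,\R)$ and $\so^*(2\ell)$ let $a_1=\ell$. For $\spp(p,q)$ let $(m,n_1)=(2p,q)$, so that $a_1=m-n_1\ge2$ unless $\g=\spp(1,1)\cong\so(4,1)$. For $\so(p,q)$ let $(m,n_1)=(p,q/2)$ if $q$ is even, and $(m,n_1)=(q,p/2)$ if $q$ is odd and $p\le2q$.

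Conversely, consider an orbit with $\lambda<0$ in $\so(p,q)$ with $q$ odd. Since the signs alternate, $q=m+2(n_2+n_4+\cdots)$ and $p=2(n_1+n_3+\cdots)$. As $m\ge n_1\ge n_2\ge\cdots$, it follows that $p\le2q$.

(2) The bound $Q\le F(D)$ follows from \eqref{eq:Qw} and Lemma \ref{lem:weight}. Assume $F(D)>0$, and let $H\ge1$ be the largest integer with $2H(H-c)<D$. Then $F(D)=S_H$ and $H\le\sqrt D$. Lemma \ref{lem:weight}, with $h=H$ and $y_l=l-c$, gives a chain of weight $F(D)$. This chain, used twice for $\su(p,q)$, settles the case $Q=F(D)$.

Now let $20\le Q\le F(D)-25D^{3/4}$. Since $F(D)\le HD\le D^{3/2}$, we have $D>73$, and so $H\ge3$. Let $h$ be the largest integer in $[2,H]$ with $h\equiv Q\pmod2$ and $L_h\le Q$. It exists because $L_2=8$ and $L_3=20$. By Lemma \ref{lem:interval} it suffices to prove that $Q\le S_h-8h^{3/2}$.

Suppose $h\ge H-1$. By maximality of $H$ we have $F(D)-S_h\le D-2H(H-c)\le4H+4$. Hence $S_h-8h^{3/2}\ge F(D)-16D^{3/4}\ge Q$.

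Suppose $h\le H-2$. Then $Q<L_{h+2}$ and $D>2(h+1)(h+2)$, so $S_h\ge hD-2L_h\ge\frac23hD$. On the other hand
\[
\big(L_{h+2}+8h^{3/2}\big)/h\le\tfrac13h^2+3h+13+8\sqrt h .
\]
The right hand side is less than $47$ for $h\le4$, and less than $\frac43(h+1)(h+2)$ for $h\ge5$. In both cases it is less than $\frac23D$, as required.
\end{proof}

\begin{rem}
Some lower bound on $Q$ is necessary. For $\so(p,2)$ with $p$ odd, the $r_i$ would be distinct positive odd numbers, so the weight cannot be $2$. Hence this algebra has no special orbit with $\lambda>0$.
\end{rem}

\section{Compact quotients}\label{sec:quotients}

We return to a general semisimple group $G$. Let $K\supset V$ be the maximal compact subgroup with Lie algebra $\mathfrak k$. Put $X=\Gamma\backslash G/K$, and let $\pi:M\to X$ be the projection. We use two classical results about maps from a compact K\"ahler manifold $Y$ to $X$.
\begin{itemize}
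\item Every smooth map $Y\to X$ is homotopic to a harmonic map \cite{ES}.
\item A harmonic map $\Phi:Y\to X$ is pluriharmonic. At each point, $W=d\Phi(T^{1,0}Y)$, regarded as a subspace of $\mathfrak p_c$, satisfies $[W,W]=0$ \cite{Sa}; see also \cite{CT89}.
\end{itemize}
Such a map is real analytic, since in holomorphic coordinates it solves an elliptic system with analytic coefficients.

The next lemma is a case of a theorem of Carlson and Toledo \cite{CT89}. We include a proof, which is short in the presence of $v$.

\begin{lem}\label{lem:abelian}
Suppose that $\g$ is simple, non-compact and different from $\mathfrak{sl}(2,\R)$. Let $W\subset\mathfrak p_c$ be a complex subspace with $[W,W]=0$ and $W+\overline W=\mathfrak p_c$. Then there is $\zeta\in\h_\R^*$ such that $\ad h_\zeta$ acts as $0$, $1$, $-1$ on $\mathfrak k_c$, $W$, $\overline W$ respectively.
\end{lem}
\begin{proof}
Let $W^\perp$ be the $B$-orthogonal space of $W$ in $\mathfrak p_c$. Invariance of $B$ gives $[\mathfrak k_c,W]\subset W^\perp$. Since $\ad v$ is invertible on $\mathfrak p_c$ and $\dim W\ge\dim W^\perp$, we get $[v,W]=W^\perp$ and $2\dim W=\dim\mathfrak p_c$. Thus $W$ is stable under the operators $(\ad v)^{-1}\ad h$ with $h\in(\h_0)_c$. Their joint eigenspaces in $\mathfrak p_c$ are the planes $\g^\alpha\oplus\g^{-\alpha}$. These planes are not abelian, so $W$ is the sum of one line from each of them. Let $\xi_\alpha+\xi_{-\alpha}$ span this line, with $\xi_{\pm\alpha}\in\g^{\pm\alpha}$.

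The system $\Delta$ is irreducible of rank at least two. So, given a non-compact root $\alpha$, there is a root $\gamma$ with $\alpha+\gamma\in\Delta$. One of $\gamma$ and $-\alpha-\gamma$ is non-compact. Call it $\beta$; then $\alpha+\beta\in\Delta$. From $[W,W]=0$ we get $[\xi_\alpha,\xi_\beta]=[\xi_{-\alpha},\xi_{-\beta}]=0$. Since $\xi_\beta$ and $\xi_{-\beta}$ are not both zero, one of $\xi_{\pm\alpha}$ vanishes.

Hence $W$ is a sum of root spaces and $W^\perp=W$. It follows that $W$ and $\overline W$ are $\mathfrak k_c$-invariant, so the map acting as $0,1,-1$ on $\mathfrak k_c,W,\overline W$ is a derivation of $\g_c$. It is inner, it vanishes on $\h_0$ and it has real eigenvalues. Therefore it equals $\ad h_\zeta$ for some $\zeta\in\h_\R^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
Only (c)$\Rightarrow$(a) needs proof. Fix a complex structure on $M$ with a K\"ahler form $\omega'\in[\omega_\Gamma]$, and let $\Phi:M\to X$ be a harmonic map homotopic to $\pi$. The form $\omega_\Gamma$ is non-degenerate on the fibers $K/V$ of $\pi$. If these have dimension $2d$, then $\pi^*\mathrm{vol}_X\wedge\omega_\Gamma^d$ is a volume form on $M$. Thus $\Phi^*[\mathrm{vol}_X]=\pi^*[\mathrm{vol}_X]\neq0$, and $d\Phi$ is onto on a non-empty open set. Lifting the homotopy, we lift $\Phi$ to a map $G/V\to G/K$. Let $\Phi_j$ be its component in the irreducible factor $X_j$ of $G/K$ corresponding to a non-compact simple ideal $\g_j$.

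We claim that, for each such ideal, there is $\zeta_j$ in the real span of its roots such that, for all roots $\alpha$ of $\g_j$,
\begin{equation}\label{eq:zeta}
(\zeta_j,\alpha)=0\ \text{ if }\chi_\alpha=1,\qquad(\zeta_j,\alpha)=\sgn(\varphi,\alpha)\ \text{ if }\chi_\alpha=-1.
\end{equation}
This is obvious for $\g_j=\mathfrak{sl}(2,\R)$. Otherwise, Lemma \ref{lem:abelian} applies to $W=d\Phi_j(T^{1,0})$ wherever $d\Phi$ is onto. The lemma leaves finitely many possibilities for $W$, all $K$-invariant. So one vector $\zeta_j$ provided by the lemma serves on a non-empty open set. On this set $\Phi_j$ is holomorphic for the invariant complex structure $\ad(\ii h_{\zeta_j})$ of $X_j$. By analyticity it is holomorphic everywhere.

The invariant K\"ahler form of $X_j$ for this complex structure is $B(\ii h_{\zeta_j},[\cdot,\cdot])$. It induces a closed form $\kappa$ on $X$, and $\Phi^*\kappa$ is a semipositive $(1,1)$-form on $M$. Hence, with $2n=\dim M$,
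\begin{equation}\label{eq:volume}
\int_M(\omega_\Gamma+\tau\,\pi^*\kappa)^n=\int_M(\omega'+\tau\,\Phi^*\kappa)^n\ne0\qquad\text{for all }\tau\ge0.
\end{equation}
The form $\omega_\Gamma+\tau\,\pi^*\kappa$ comes from the invariant form on $G/V$ whose value at the base point is $B(\ii h_{\varphi+\tau\zeta_j},[\cdot,\cdot])$. Suppose that a non-compact root has $(\varphi,\alpha)>0$ and $(\zeta_j,\alpha)=-1$. For $\tau=(\varphi,\alpha)$, the tangent plane $\g\cap(\g^\alpha\oplus\g^{-\alpha})$ lies in the kernel of this form. By invariance its top power vanishes everywhere, contradicting \eqref{eq:volume}. This proves \eqref{eq:zeta}.

Let $\zeta=\sum_j\zeta_j$. The $\sqrt{-1}$-eigenspace of $J$ is the sum of the $\g^\alpha$ with $\chi_\alpha(\varphi,\alpha)<0$. By \eqref{eq:zeta}, for large $\tau$ its sum with $\mathfrak v_c$ equals
\[
(\h_0)_c\oplus\sum_{(\tau\zeta-\varphi,\alpha)\ge0}\g^\alpha .
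\]
This is a subalgebra of $\g_c$, so $J$ is integrable.
\end{proof}

\appendix
\section{Special orbits of low rank}\label{sec:low}

The table below covers the orbits of classical groups in \cite[Appendix A]{DVG} whose stabilizer has center of dimension at least two. These were found there by a computer search. For each of them we give its parameters in Theorem \ref{thm:main}.
\[
\begin{array}{|l|c|l|l|c|}
\hline
\g & \sgn\lambda & \text{parameters} & (n_1,\dots,n_k) & m\\ \hline
\su(2,1) & 0 & k=3,\ n=1 & (1,1,1) & \\
\su(2,2) & - & a=(-1,0,1),\ t=0 & (1,2,1) & \\
\su(3,2) & - & a=(-2,0,2),\ t=-1 & (1,3,1) & \\
\su(3,2) & 0 & k=5,\ n=1 & (1,1,1,1,1) & \\
\su(4,1) & + & \text{the chain }(1,2)\text{ twice} & (2,1,2) & \\
\so(8,1) & + & \text{the chain }(2,3),(6,1) & (3,1) & 1\\
\spp(3,\R) & - & a=(0,1),\ t=0 & (2,1) & 0\\
\spp(3,1) & + & \text{the chain }(0,2),(3,1) & (2,1) & 2\\
\so(6,2) & 0 & k=2\text{ or }k=1 & (1,3)\text{ or }(3) & 0\text{ or }2\\
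\so(4,4) & - & a=(0,1),\ t=0 & (2,1) & 2\\ \hline
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{AP} D.~V. Alekseevsky and F.~Podest\`a, \emph{Homogeneous almost K\"ahler manifolds and the Chern-Einstein equation}, Math. Z. 296 (2020); arXiv:1811.04068.

\bibitem{CT89} J.~A. Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES 69 (1989), 173--201.

\bibitem{CT14} J.~A. Carlson and D.~Toledo, \emph{Compact quotients of non-classical domains are not K\"ahler}, Contemp. Math. 608, Amer. Math. Soc., 2014.

\bibitem{DV} A.~Della Vedova, \emph{Special homogeneous almost complex structures on symplectic manifolds}, J. Symplectic Geom. 17 (2019); arXiv:1706.06401.

\bibitem{DVG} A.~Della Vedova and A.~Gatti, \emph{Almost K\"ahler geometry of adjoint orbits of semisimple Lie groups}, Math. Z. 301 (2022); arXiv:1811.06958. Numbering refers to the version of November 2018.

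\bibitem{ES} J.~Eells and J.~H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem{FP} J.~Fine and D.~Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010), 1723--1763.

\bibitem{Ga} A.~Gatti, \emph{Combinatorics of Vogan diagrams for almost-K\"ahler manifolds}, arXiv:2209.14543.

\bibitem{Kn} A.~W. Knapp, \emph{Lie groups beyond an introduction}, Progr. Math. 140, Birkh\"auser, 1996.

\bibitem{Sa} J.~H. Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. 49, Amer. Math. Soc., 1986, 125--134.

\bibitem{Siu} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980), 73--111.

\end{thebibliography}

\end{document}
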